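\documentclass[11pt,a4paper]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\tx}{\mathscr H}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\vd}[1]{\partial'_{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\cov}{Cov}

\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp rates and tails for the homogenization error\\
in a balanced i.i.d.\ environment}
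\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the order of the homogenization error, in the maximum norm, for
non-divergence form difference operators with uniformly elliptic i.i.d.\
coefficients on $\Z^d$. For the Dirichlet problem at scale $R$ with
well-prepared boundary values, the error has order $R^{-1}$ if $d=2$,
$R^{-3/2}$ if $d=3$, $R^{-2}\log R$ if $d=4$, and $R^{-2}(\log R)^{2/d}$ if
$d\ge5$. The upper bounds for $d=2$ and $d\ge5$ improve those of Guo and Tran
and of Guo, Sprekeler and Tran. We prove matching lower bounds in all
dimensions, for all nondegenerate data. We also show that the normalized error
has an exponential moment of order $\max\{2,d/2\}$, and that this exponent is
optimal.
\end{abstract}

\tableofcontents

\section{Introduction}

We study the Dirichlet problem for the generator of a balanced random walk in a
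uniformly elliptic i.i.d.\ environment on $\Z^d$, $d\ge2$.
Theorem~\ref{thm:upper} bounds the homogenization error and its tail.
Theorem~\ref{thm:lower} shows that in no dimension can the rate or the exponent
of stochastic integrability be improved. In particular the optimal rate in
dimension two, which was left open by Guo and Tran \cite{GT23}, is $R^{-1}$.

\subsection{Settings}

Our notation is close to that of \cite{GT23}. An \emph{environment} $\omega$
assigns a positive definite diagonal matrix $\omega(x)$ to each $x\in\Z^d$. Its
law is $\PP$, and $\theta_x\omega=\omega(x+\cdot)$. Let
$a(x)=\omega(x)/\tr\omega(x)$, with diagonal entries $a_i(x)$. For unit vectors
$e\in\Z^d$ and $1\le i\le d$ put
\[
\nabla_ev(x)=v(x+e)-v(x),\qquad \nabla_i^2v(x)=v(x+e_i)+v(x-e_i)-2v(x),
\]
and let $|\nabla v|$, $|\nabla^2v|$ be the largest absolute values of these
differences. The operator
\[
Lv=L_\omega v=\tfrac12\sum_{i=1}^da_i\nabla_i^2v
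\]
generates a continuous-time walk $(Y_t)$. Its law started at $x$ is
$P^x_\omega$, and its exit time from $D$ is $\tau(D)$.

We write $\B_r(y)$ for the open Euclidean ball and $B_r(y)=\B_r(y)\cap\Z^d$, and
we omit the center when it is $0$. For $D\subset\Z^d$, $\partial D$ is the outer
vertex boundary, $\bar D=D\cup\partial D$, and $|D|$ is the cardinality. We set
\[
\|F\|_{p;D}=\Big(\frac1{|D|}\sum_{D}|F|^p\Big)^{1/p},\qquad
[F]_{\sigma;D}=\max_{x\ne y\in D}\frac{|F(x)-F(y)|}{|x-y|^\sigma},
\]
while $\|\cdot\|_q$ is the norm of $L^q(\PP)$. We use two Green functions,
\[
G_r(x,y)=E^x_\omega\int_0^\infty e^{-t/r^2}\one_{Y_t=y}\dd t,\qquad
\Gamma_D(x,y)=E^x_\omega\int_0^{\tau(D)}\one_{Y_t=y}\dd t .
\]
For either kernel, $GF(x)=\sum_yG(x,y)F(y)$ and $G(x,A)=G\one_A(x)$. If $F$ is
bounded, $G_rF$ is the unique bounded solution of $(r^{-2}-L)v=F$ on $\Z^d$.

Under the assumptions below, the process $(\theta_{Y_t}\omega)$ has an ergodic
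invariant probability measure $\Q$ equivalent to $\PP$ \cite{L82,PV82}. Given a
bounded function $\psi$ of $\omega(0)$, let $\bar\psi=E_\Q[\psi]$ and
$\bar a=E_\Q[a(0)]$. We compare solutions of
\begin{equation}\label{eq:hetero}
L_\omega u(x)=R^{-2}f(x/R)\,\psi(\theta_x\omega)
\end{equation}
with a solution of the effective equation
\begin{equation}\label{eq:eff}
\tfrac12\tr(\bar aD^2\bar u)=f\bar\psi\quad\text{in }\B_1 .
\end{equation}
Equation \eqref{eq:hetero} is the equation of \cite{GT23} divided by
$\tr\omega(x)$.

\subsection{Main assumptions}

The following are assumed throughout.
\begin{enumerate}
\item[(A1)] The matrices $\omega(x)$, $x\in\Z^d$, are i.i.d., and $d\ge2$.
\item[(A2)] $a(0)\ge2\kappa I$ for a constant $\kappa>0$.
\item[(A3)] $\psi$ is a measurable function of $\omega(0)$ with $|\psi|\le1$.
\item[(A4)] $\bar u$ satisfies \eqref{eq:eff}, and
$M:=\|\bar u\|_{C^{4,\alpha}(\R^d)}+\|f\|_{C^{2,\alpha}(\R^d)}<\infty$. Here
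$\alpha\in(0,1]$; if $d\le3$ we also allow $\alpha=0$.
\end{enumerate}
Data given on $\bar\B_1$ are first extended to $\R^d$. After discarding a null
set of values of $\omega(0)$, (A2) and (A3) hold for every $\omega$. Unless we
say otherwise, $c,C$ and the constants in $\lesssim$, $\asymp$ and $O(\cdot)$
depend only on $d,\kappa,\alpha$. A \emph{dyadic} number is one of
$1,2,4,\dots$.

\subsection{Earlier results in the literature}

Quantitative homogenization in non-divergence form was developed by Caffarelli
and Souganidis \cite{CS10} and by Armstrong and Smart \cite{AS14}, who obtained
an algebraic rate. The lattice analogue is due to Guo, Peterson and Tran
\cite{GPT22}. Armstrong and Lin \cite{AL17} proved large-scale $C^{1,1}$
regularity and estimated the approximate correctors. Algebraic rates are also
known for the Green function and the invariant measure \cite{AFL22}, and under
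degenerate ellipticity \cite{HM26}. To our knowledge, the best bounds for
\eqref{eq:hetero} are the following two. We do not use them.

\begin{thmx}\label{thm:old}
\begin{enumerate}[(i)]
\item {\rm(Guo, Tran \cite{GT23})} Let $f,\bar u$ be of class $C^4$, and let $u$
solve \eqref{eq:hetero} in $B_R$ with $u(x)=\bar u(x/|x|)$ on $\partial B_R$. For
each $\epsilon>0$, up to a constant depending on the data,
$\max_{B_R}|u-\bar u(\cdot/R)|$ is at most $R^{-1}\mathscr Y$ if $d\ge3$ and
$R^{-1}(\log R)^{2+\epsilon}\mathscr Y$ if $d=2$, where
$\E\exp(\mathscr Y^{d/(2d+2)-\epsilon})\le C_\epsilon$.
\item {\rm(Guo, Sprekeler, Tran \cite{GST25})} Let $d\ge3$ and
$\bar u\in C^{6,\alpha}$, $f\in C^{4,\alpha}$. Let $u$ solve \eqref{eq:hetero} in
$D=\{x\in B_R:\dist(x,\partial\B_R)\ge1\}$ with $u=\bar u(\cdot/R)$ on
$\partial D$. Up to a constant depending on the data, the error is at most
$R^{-3/2}\mathscr Y$ if $d=3$ and $R^{-2}(\log R)\mathscr Y$ if $d\ge4$, where
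$\E\exp(\mathscr Y^c)\le C$ for some $c>0$.
\end{enumerate}
\end{thmx}

The boundary condition in (i) by itself causes a discrepancy of order $R^{-1}$.
The \emph{well-prepared} condition in (ii) removes it.

We now state the probabilistic results that we do use. A \emph{centered source}
is a field $\xi(x)=\hat\xi(\omega(x))$ with $|\xi|\le1$ and $E_\Q[\xi(0)]=0$. Its
\emph{approximate corrector} is the stationary field $\phi_r=G_r\xi$. Let
\[
\mu(r)=r\ \ (d=2),\qquad r^{1/2}\ \ (d=3),\qquad
(\log2r)^{1/2}\ \ (d=4),\qquad 1\ \ (d\ge5).
\]
With $\langle y\rangle=1+|y|$, a small constant $c_0>0$, and $j=0,1,2$, let
\[
g_j(y)=g_{j,r}(y)=\langle y\rangle^{2-d-j}e^{-c_0|y|/r}\times
\begin{cases}\log(2+r/\langle y\rangle),&d=2,\\ 1,&d\ge3.\end{cases}
\]
Finally, let $U(r)=-\log r$ if $d=2$ and $U(r)=r^{2-d}$ if $d\ge3$.

\begin{thmx}[Guo, Tran \cite{GT22,GT23}]\label{thm:input}
There is a random variable $\tx\ge1$ with $\|\tx\|_q\le C_q$ for all $q<\infty$
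such that, with $\tx_x=\tx(\theta_x\omega)$, the following hold almost surely.
\begin{enumerate}[(a)]
\item $G_r(x,y)\le\tx_y\,g_0(x-y)$ for $r\ge1$.
\item For $r\ge1$ and $x\in B_r(y)$,
\[
\tx_y^{-1}\le\frac{\Gamma_{B_r(y)}(x,y)}{U(|x-y|+1)-U(r+2)}\le\tx_y .
\]
\item If $Lv=F$ in $B_r(x)$ with $r\ge2$, then for $j=1,2$ and $\sigma\in(0,1]$,
\[
|\nabla^jv(x)|\le C_\sigma\tx_x\,r^{-j}\Big(\max_{\bar B_r(x)}|v|+r^2|F(x)|
+r^{2+\sigma}[F]_{\sigma;B_r(x)}\Big).
\]
\end{enumerate}
Moreover:
\begin{enumerate}[(a)]
\setcounter{enumi}{3}
\item $\|\phi_r(0)\|_q\le C_q\,\mu(r)$ for every centered source, $r\ge1$ and
$q<\infty$.
\end{enumerate}
\end{thmx}

In the arXiv version of \cite{GT23}, (a) and (d) are in Section~4.1, (b) is
quoted from \cite{GT22} in Section~1.3, and (c) is the case $\psi=0$ of the
theorem in Section~2.2. We have absorbed constants and powers into $\tx$. The
classical deterministic estimates we need are listed in Appendix~\ref{app:det}.

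\subsection{Main results}

For $R\ge2$ and $t\ge1$ define
\[
\varepsilon_d(R)=\begin{cases}
R^{-d/2},&d=2,3,\\ R^{-2}\log R,&d=4,\\ R^{-2}(\log R)^{2/d},&d\ge5,\end{cases}
\qquad
\varepsilon_d(R,t)=\begin{cases}
R^{-d/2}\,t^{1/2},&d=2,3,\\
R^{-2}(\log R)^{1/2}(t+\log R)^{1/2},&d=4,\\
R^{-2}(t+\log R)^{2/d},&d\ge5,\end{cases}
\]
and let $\nu_d=\max\{2,d/2\}$.

\begin{theorem}\label{thm:upper}
Assume {\rm(A1)--(A4)}. Let $R\ge2$, let $D$ be any subset of $B_R$, and let $u$
solve \eqref{eq:hetero} in $D$ with $u=\bar u(\cdot/R)$ on $\partial D$. For every
$t\ge1$,
\[
\PP\Big(\max_{x\in D}|u(x)-\bar u(\tfrac xR)|>CM\varepsilon_d(R,t)\Big)\le e^{-t}.
\]
In particular, there is a random variable $\mathscr Y\ge0$ with
$\E\exp(\mathscr Y^{\nu_d})\le2$ such that
\[
\max_{x\in D}|u(x)-\bar u(\tfrac xR)|\le CM\varepsilon_d(R)\,\mathscr Y .
\]
\end{theorem}

Since $|x/R-x/|x||\le1/R$ on $\partial B_R$, the maximum principle gives a bound
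for the problem exactly as it is posed in \cite{GT23}.

\begin{corollary}\label{cor:GT}
Assume {\rm(A1)--(A4)}, and let $u$ solve \eqref{eq:hetero} in $B_R$ with
$u(x)=\bar u(x/|x|)$ on $\partial B_R$. Then in every dimension $d\ge2$,
\[
\max_{x\in B_R}|u(x)-\bar u(\tfrac xR)|\le CMR^{-1}(1+\mathscr Y),\qquad
\E\exp(\mathscr Y^{\nu_d})\le2 .
\]
\end{corollary}

The error is driven by the random function
\begin{equation}\label{eq:Psi}
\Psi(z,\omega)=f(z)(\psi(\omega)-\bar\psi)
-\tfrac12\tr\big((a(0)-\bar a)D^2\bar u(z)\big).
\end{equation}
If $\Psi(z,\cdot)=0$ almost surely for all $z\in\B_1$, then only the
discretization error $O(MR^{-2})$ remains; see \eqref{eq:error}. In every other
case Theorem~\ref{thm:upper} is sharp.

\begin{theorem}\label{thm:lower}
Assume {\rm(A1)--(A4)}, and that $\Psi(z_0,\cdot)$ is not almost surely zero for
some $z_0\in\B_1$. There are $c,C,R_0>0$, depending on $\PP,\psi,f,\bar u$, with
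the following property. If $R\ge R_0$ and $u=u_\omega$ solves \eqref{eq:hetero} in
$B_{R-1}$, with any boundary values, then
\[
\E\max_{x\in B_{R-1}}|u(x)-\bar u(\tfrac xR)|\ge c\,\varepsilon_d(R),\qquad
\PP\Big(\max_{x\in B_{R-1}}|u(x)-\bar u(\tfrac xR)|\ge c\Big)\ge e^{-CR^d}.
\]
\end{theorem}

For $\nu>\nu_d$ we have $\varepsilon_d(R)^{-\nu}/R^d\to\infty$. So the second
inequality shows that $\nu_d$ cannot be increased in Theorem~\ref{thm:upper}.

\begin{remark}
Compared with Theorem~\ref{thm:old}, we remove the factor $(\log R)^{2+\epsilon}$
when $d=2$, and we replace $\log R$ by $(\log R)^{2/d}$ when $d\ge5$. For $d=3,4$
the rates in Theorem~\ref{thm:upper} are those of \cite{GST25}. What is new there
is the lower bound, the optimal tail, and the weaker regularity of the data.
\end{remark}

The rates can be guessed from the case of constant $a$. There $R^2$ times the
error is a Green function applied to independent noise, as in the membrane model
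\cite{Kurt09,CDH19} and the divisible sandpile \cite{BP26}. For $d\ge5$ the
maximum comes from a ball of radius $(\log R)^{1/d}$ on which the noise has one
sign. When $a$ is random, the Green function depends on the noise and has no
deterministic pointwise bound of the usual size. The Efron--Stein argument of
\cite{AL17,GT23} then gives only stretched exponential tails, which are too weak
to produce $(\log R)^{2/d}$.

Our proof has four parts. In Section~\ref{sec:moments} we bound the moments of a
whole-space version $W$ of the error. The use of a second-order corrector,
centered by the reflection symmetry of $\PP$, is taken from \cite{GST25}. We work
only with stationary approximate correctors and sum over dyadic scales, which
loses no logarithm even for $d=2$.

In Section~\ref{sec:occ} we bound the time that the walk spends in \emph{every}
small set, outside an event of the smallest possible order of probability. The
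argument adapts the covering method of Caffarelli \cite{Caf89}. Related estimates
are the deterministic reverse H\"older inequality of Fabes and Stroock
\cite{FS84} and the divergence form theory of Armstrong and Daniel \cite{AD16}.

In Section~\ref{sec:conc} we couple an atypical environment with a typical one,
using a coupling of Marton \cite{Mar96}. The change in $W$ is a sum of products of
the Green function of the \emph{atypical} environment and the second differences
of $W$ in the \emph{typical} one. Section~\ref{sec:occ} controls the first factor
and Section~\ref{sec:moments} the second.

In Section~\ref{sec:lower} we prove the lower bounds by changing the environment
in large blocks, in the spirit of Wehr and Aizenman \cite{WA90}. For $d=4$ we also
run the argument of Dekking and Host \cite{DH91} backwards, so that fluctuations
of the maximum force growth of its mean.

\section{Moment estimates for the resolvent}\label{sec:moments}

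We write $X=\OO(b)$ if $\|X\|_q\le C_qb$ for all $q<\infty$, with $C_q$
independent of the points and scales on which $X$ depends. By the inequalities of
H\"older and Minkowski, such bounds can be multiplied and summed.

Let $\omega,\omega'$ be two environments, and mark by a prime the objects computed
in $\omega'$. If $v=G_rF$ and $v'=G_r'F'$, subtracting the two equations gives
\begin{equation}\label{eq:two-env}
v'-v=G_r'\big[F'-F+(L'-L)v\big].
\end{equation}
When $\omega'$ is $\omega$ with $\omega(y)$ replaced by an independent copy, we
write $\vd yZ=Z'-Z$. The Efron--Stein inequality of \cite{BBLM05}, together with
Minkowski's inequality, gives for bounded $Z$ and $q\ge2$
\begin{equation}\label{eq:ES}
\|Z-\E Z\|_q\le C_q\Big(\sum_y\|\vd yZ\|_q^2\Big)^{1/2}.
\end{equation}

Let $\delta(r)=\log2r$ if $d=2$ and $\delta(r)=1$ if $d\ge3$. The following bounds
are checked in Appendix~\ref{app:sums}:
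\begin{equation}\label{eq:sums}
\begin{gathered}
\|g_0\|_{\ell^1}\lesssim r^2,\qquad\|g_1\|_{\ell^1}\lesssim r,\qquad
\|g_2\|_{\ell^1}\lesssim\log^22r,\\
\|g_0\|_{\ell^2}+\|g_1*g_1\|_{\ell^2}\lesssim\mu(r),\qquad
\|g_1\|_{\ell^2}\lesssim\delta(r)^2 .
\end{gathered}
\end{equation}

\subsection{Differences of the Green function}

\begin{lemma}\label{lem:green}
After decreasing $c_0$, we have $\nabla^jG_r(x,y)=\OO(g_j(x-y))$ for $j=0,1,2$,
where the differences act on $x$. Consequently, if $F=\OO(b)$ at every point, then
\begin{equation}\label{eq:mapping}
G_rF=\OO(r^2b),\qquad\nabla G_rF=\OO(rb),\qquad\nabla^2G_rF=\OO(b\log^22r).
\end{equation}
\end{lemma}

\begin{proof}
The case $j=0$ is Theorem~\ref{thm:input}(a). Let $v=G_r(\cdot,y)$ and
$\varrho=\frac14\min\{|x-y|,r\}$. We claim that
\[
|\nabla^jv(x)|\lesssim\tx_x\tx_y(1+\varrho)^{-j}g_0(x-y).
\]
For $\varrho<2$ this follows from the case $j=0$. For $\varrho\ge2$ we have
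$Lv=r^{-2}v$ in $B_{2\varrho}(x)$. The H\"older estimate \eqref{eq:holder} gives
$\varrho^\gamma[v]_{\gamma;B_\varrho(x)}\lesssim\max_{\bar B_{2\varrho}(x)}v
\lesssim\tx_yg_0(x-y)$, and the claim follows from Theorem~\ref{thm:input}(c) with
$\sigma=\gamma$. Finally
$(1+\varrho)^{-1}\lesssim\langle x-y\rangle^{-1}(1+|x-y|/r)$, and the last factor
is absorbed by halving $c_0$. Now \eqref{eq:mapping} follows from \eqref{eq:sums}.
\end{proof}

\subsection{Approximate correctors of first and second order}

Fix a centered source $\xi$. For $1\le j\le d$ define
\[
\mathsf D_jv(x)=\tfrac12a_j(x)\big(v(x+e_j)-v(x-e_j)\big),\qquad
p_{r,j}=G_r\mathsf D_j\phi_r .
\]

\begin{lemma}\label{lem:correctors}
For dyadic $s\le r$,
\begin{gather}
\nabla\phi_r=\OO(\delta(r)),\qquad\nabla^2(\phi_r-\phi_s)=\OO(s^{-1/2}),\qquad
\nabla^2\phi_r=\OO(1),\label{eq:phi}\\
p_{r,j}=\OO(r\mu(r)),\qquad\nabla p_{r,j}=\OO(\mu(r)).\label{eq:p}
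\end{gather}
\end{lemma}

\begin{proof}
\textbf{Step 1.} The resolvent identity reads
$\phi_{2r}-\phi_r=\frac34r^{-2}G_{2r}\phi_r$. By Theorem~\ref{thm:input}(d) and
\eqref{eq:mapping},
\begin{equation}\label{eq:phi-incr}
\nabla(\phi_{2r}-\phi_r)=\OO(\mu(r)/r),\qquad
\nabla^2(\phi_{2r}-\phi_r)=\OO(r^{-2}\mu(r)\log^22r).
\end{equation}
Summing over dyadic scales and using $|\phi_1|\le1$ gives \eqref{eq:phi}.

\textbf{Step 2.} We drop the index $j$ from $p_{r,j}$. The reflected environment
$\tilde\omega(x)=\omega(-x)$ has law $\PP$. Under this reflection $\phi_r(x)$
becomes $\phi_r(-x)$, so $\mathsf D_j\phi_r(x)$ becomes $-\mathsf D_j\phi_r(-x)$,
and $p_r(0)$ changes sign. Since $p_r$ is stationary, $\E p_r=0$ and
$\E\nabla p_r=0$ at every point.

By \eqref{eq:two-env}, Lemma~\ref{lem:green} and \eqref{eq:phi}, we have
$\vd y\nabla\phi_r(z)=\OO(g_1(z-y))$. Therefore
\[
\vd y\mathsf D_j\phi_r(z)=\OO\big(g_1(z-y)+\delta(r)\one_{z=y}\big).
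\]
Suppose that $\nabla^2p_r=\OO(b)$. Applying \eqref{eq:two-env} to $p_r$ gives, for
$i=0,1$,
\[
\vd y\nabla^ip_r(x)=\OO\big((g_i*g_1)(x-y)+(\delta(r)+b)\,g_i(x-y)\big).
\]
We insert this in \eqref{eq:ES}. Using \eqref{eq:sums} and
$\|g_0*g_1\|_{\ell^2}\le\|g_0\|_{\ell^2}\|g_1\|_{\ell^1}$, we get
\begin{equation}\label{eq:p-b}
p_r=\OO\big(\mu(r)(r+\delta(r)+b)\big),\qquad
\nabla p_r=\OO\big(\mu(r)+\delta(r)^2(\delta(r)+b)\big).
\end{equation}
By \eqref{eq:mapping} we may take $b=\log^32r$. This proves the first bound in
\eqref{eq:p} for all $d$, and the second for $d=2$.

\textbf{Step 3.} Let $d\ge3$. We have
\[
p_{2r}-p_r=G_{2r}\big[\mathsf D_j(\phi_{2r}-\phi_r)+\tfrac34r^{-2}p_r\big].
\]
The bracket is $\OO(\mu(r)/r)=\OO(r^{-1/2})$, by \eqref{eq:phi-incr} and Step~2.
Hence $\nabla^2(p_{2r}-p_r)=\OO(r^{-1/2}\log^22r)$, which is summable over dyadic
$r$. So \eqref{eq:p-b} holds with $b=1$, and this completes the proof.
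\end{proof}

\subsection{Sources with a slowly varying amplitude}

Let $R\ge2$ be dyadic and let $\xi$ be a centered source. The main object of
Sections~\ref{sec:moments}--\ref{sec:conc} is
\begin{equation}\label{eq:W}
W=G_R(h\xi),\qquad\text{where }h:\R^d\to\R\text{ is deterministic and }
\|h(R\,\cdot)\|_{C^{2,\alpha}(\R^d)}\le1 .
\end{equation}

\begin{proposition}\label{prop:W}
At every point, and for every dyadic $s\le R$,
\[
W=\OO(\mu(R)),\qquad\nabla W=\OO(\delta(R)),\qquad
\nabla^2W-h\nabla^2\phi_s=\OO(s^{-1/2}).
\]
In particular $\nabla^2W=\OO(1)$. If $d\le3$, then also
$\E\max_{\bar B_R}|W|\lesssim\mu(R)$.
\end{proposition}

\begin{proof}
Taylor's formula gives, for $k\in C^2(\R^d)$ and $v:\Z^d\to\R$,
\begin{equation}\label{eq:product}
L(kv)(x)=k(x)Lv(x)+\sum_j\partial_jk(x)\,\mathsf D_jv(x)
+O\Big(\|D^2k\|_\infty\max_{|y-x|\le1}|v(y)|\Big).
\end{equation}

\textbf{Step 1.} Let $s\le R$ be dyadic, and suppose $|D^ik|\le s^{-i}$ for
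$0\le i\le3$. Put
\[
\tilde W=k\phi_s+\sum_j\partial_jk\;p_{s,j}=\OO(\mu(s)).
\]
Apply \eqref{eq:product} to each term, using $-L\phi_s=\xi-s^{-2}\phi_s$ and
$-Lp_{s,j}=\mathsf D_j\phi_s-s^{-2}p_{s,j}$. The terms
$\partial_jk\,\mathsf D_j\phi_s$ cancel, and \eqref{eq:p} gives
\[
(R^{-2}-L)\tilde W=k\xi+\OO(s^{-2}\mu(s)).
\]
By \eqref{eq:mapping},
\begin{equation}\label{eq:one-scale}
G_R(k\xi)=\OO\big((R/s)^2\mu(s)\big).
\end{equation}

\textbf{Step 2.} Fix $\eta\in C_c^\infty(\R^d)$ with integral one and vanishing
first and second moments. Let $h_s=h*s^{-d}\eta(\cdot/s)$. Taylor's formula gives,
for $0\le i\le3$,
\[
|D^ih_R|\lesssim R^{-i},\qquad|D^i(h_s-h_{2s})|\lesssim s^{-i}(s/R)^{2+\alpha},
\qquad|h-h_1|\lesssim R^{-2}.
\]
Write $h=h_R+\sum_{s<R}(h_s-h_{2s})+(h-h_1)$, with $s$ dyadic. By
\eqref{eq:one-scale},
\[
W=\OO\Big(1+\sum_{s\le R}(s/R)^\alpha\mu(s)\Big)=\OO(\mu(R)).
\]
The last step is where we need $\alpha>0$ if $d\ge4$.

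\textbf{Step 3.} By \eqref{eq:product} and \eqref{eq:phi},
$(R^{-2}-L)(W-h\phi_R)=\OO(\delta(R)/R)$. Therefore
\[
\nabla(W-h\phi_R)=\OO(\delta(R)),\qquad\nabla^2(W-h\phi_R)=\OO(R^{-1}\log^32R).
\]
Also $\nabla(h\phi_R)=\OO(\delta(R))$ and
$\nabla^2(h\phi_R)=h\nabla^2\phi_R+\OO(\delta(R)/R)$. The bounds on $\nabla W$ and
$\nabla^2W$ now follow from \eqref{eq:phi}.

\textbf{Step 4.} Let $d\le3$ and $1\le\ell=|x-x'|\lesssim R$. By
\eqref{eq:two-env} and Step~3,
\[
\vd y\big(W(x)-W(x')\big)=\big(G_R'(x,y)-G_R'(x',y)\big)\,\OO(1).
\]
If $|y-x|\le C\ell$ we bound the two Green functions separately. Otherwise we sum
gradients along a lattice path from $x$ to $x'$. This gives
\[
\sum_y\big\|\vd y(W(x)-W(x'))\big\|_q^2
\le C_q\Big(\sum_{|y|\le C\ell}g_0(y)^2+\ell^2\sum_{|y|\ge\ell}g_1(y)^2\Big)
\le C_q\,\mu(R)^2\,\frac\ell R .
\]
Indeed, the bracket is $O(\ell)$ if $d=3$, and $O(\ell^2\log^3(2+R/\ell))$ if
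$d=2$. By \eqref{eq:ES}, the increments of $W-\E W$ at distance $\ell$ are
$\OO(\mu(R)(\ell/R)^{1/2})$.

Now chain along the grids $\ell\Z^d$, with $\ell\le R$ dyadic. At level $\ell$
there are $O((R/\ell)^d)$ increments, and we bound their maximum in
$L^{4d}(\PP)$. Together with Step~2 this yields
\[
\E\max_{\bar B_R}|W|\lesssim\mu(R)+\sum_{\ell\le R}(R/\ell)^{1/4}\mu(R)(\ell/R)^{1/2}
\lesssim\mu(R).\qedhere
\]
\end{proof}

\section{Occupation times of small sets}\label{sec:occ}

A \emph{dyadic cube} is a set $Q=z+\{0,\dots,\ell-1\}^d$ with $\ell=\ell(Q)$
dyadic and $z\in\ell\Z^d$. For odd $k$, $kQ$ is the concentric cube of side
$k\ell$. We call $x$ \emph{admissible} for $Q$ if $d\le3$, or if $d\ge4$ and
$x\notin3Q$. A point admissible for $Q$ is admissible for all dyadic subcubes of
$Q$.

The ABP inequality bounds the fraction of $G_R(x,Q)$ carried by $A\subset Q$ by
$C(|A|/|Q|)^{1/d}$. We need an exponent larger than $1/2$.

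\begin{proposition}\label{prop:occ}
Let $R\ge2$ be dyadic, $n\ge1$, and $n_Q=n(1+\dist(0,Q)/R)$. There is an event
$\mathcal G$ with $\PP(\mathcal G^c)\le CR^{d+1}e^{-n}$ on which the following
holds. For every dyadic cube $Q$ with $\ell(Q)\le R$, every $x$ admissible for
$Q$, and every $A\subset Q$,
\[
G_R(x,A)\le C\,G_R(x,Q)\Big(\frac{|A|+n_Q}{|Q|}\Big)^{3/5}.
\]
\end{proposition}

The first two subsections are deterministic.

\subsection{A local estimate}

\begin{lemma}\label{lem:exc}
Let $Q$ be a dyadic cube of side $\ell$. Let $G$ be either $G_R$ with $R\ge\ell$,
or $\Gamma_D$ with $D$ finite and $5Q\subset D$. For all $x$ and all $F\ge0$
supported in $Q$,
\[
GF(x)\le C\ell^{-2}G(x,Q)\max_{z\in3Q}\Gamma_{5Q}F(z)\le C\,G(x,Q)\|F\|_{d;Q}.
\]
If $x\notin3Q$, the maximum may be restricted to points with $\dist(z,Q)\ge\ell$.
\end{lemma}

\begin{proof}
Cut the path into excursions, each running from an entrance into $3Q$ until the
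next exit from $5Q$. Time zero counts as an entrance if $x\in3Q$. Let $N(z)$ be
the expected number of excursions starting at $z$. For $G_R$ we weight an
excursion starting at time $t$ by $e^{-t/R^2}$; for $\Gamma_D$ we count only those
starting before $\tau(D)$. The strong Markov property and \eqref{eq:occ-lower}
give
\[
GF(x)\le\sum_zN(z)\Gamma_{5Q}F(z),\qquad G(x,Q)\ge c\ell^2\sum_zN(z).
\]
This proves the first inequality, and the second is \eqref{eq:ABP}. If
$x\notin3Q$, then $N$ is supported on points of $3Q$ with a neighbor outside $3Q$.
\end{proof}

We measure the failure of homogenization at a dyadic scale $m\ge2$ by a bounded
local field. Let $\xi_k=\frac12(a_k-\bar a_k)$ and $\phi^k_m=G_m\xi_k$ for
$1\le k\le d$. Let $T$ be an exponential time of mean $m^2$, independent of the
walk, and set
\[
X_m(x)=\max_k\big|E^x_\omega[\xi_k(Y_T);\,T<\tau(B_{m^2}(x))]\big|\in[0,1].
\]
This depends only on the environment in $B_{m^2}(x)$. We have
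$m^{-2}\phi_m^k(x)=E^x_\omega[\xi_k(Y_T)]$, and Doob's inequality gives
$P^x_\omega(\tau(B_{m^2}(x))\le T)\le m^{-2}$. Hence
\begin{equation}\label{eq:X}
\Big|X_m(x)-\max_km^{-2}|\phi^k_m(x)|\Big|\le m^{-2}.
\end{equation}

\begin{lemma}\label{lem:local}
Let $P$ be a dyadic cube with $m^3\le\ell(P)\le R$, and let $A\subset P$ be a union
of dyadic cubes of side $m^3$. If $x$ is admissible for $P$, then
\[
G_R(x,A)\le C_1G_R(x,P)\Big[\Big(\frac{|A|}{|P|}\Big)^{5/8}
+\|X_m\|_{2d;5P}+\frac1m\Big].
\]
\end{lemma}

\begin{proof}
Write $\ell=\ell(P)$ and $b=m^3$. By Lemma~\ref{lem:exc}, it suffices to bound
$\Gamma_{5P}(z,A)$ by $C\ell^2$ times the bracket. Here $z\in3P$, and
$\dist(z,P)\ge\ell$ if $d\ge4$.

\textbf{Step 1.} Let $A^+\subset\R^d$ be the $b/4$-neighborhood of $A$. Its
Lebesgue measure is at most $C|A|$. Let $\eta_b\ge0$ be a standard mollifier
supported in $\B_{b/4}$, and let $\mathcal N$ be the fundamental solution of
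$-\frac12\tr(\bar aD^2\cdot)$. If $d=2$, choose its additive constant so that
$0\le\mathcal N(y)\lesssim\log(40\ell/|y|)$ on $\B_{20\ell}$. Put
\[
g=\one_{A^+}*\eta_b,\qquad v_0=\mathcal N*\one_{A^+},\qquad
v=v_0*\eta_b=\mathcal N*g .
\]
Then $\one_A\le g\le1$, and $v\ge0$ on $\overline{5P}$. Moreover
\begin{equation}\label{eq:vz}
v(z)\lesssim\ell^2(|A|/|P|)^{5/8}.
\end{equation}
For $d\le3$ this is H\"older's inequality, because
$\|\mathcal N\|_{L^{8/3}(\B_{20\ell})}\lesssim\ell^{2-5d/8}$. For $d\ge4$, the
point $z$ is at distance at least $\ell/2$ from the support of $g$, so
$v(z)\lesssim\ell^{2-d}|A|$.

Let $\mathcal M(y)=b^{-d}\int_{\B_b(y)}|D^2v_0|$. Then
$\sup_{\B_1(y)}(|D^2v|+b|D^3v|)\lesssim\mathcal M(y)$. By Jensen's inequality and
the Calder\'on--Zygmund inequality \cite[Theorem~9.9]{GiTr},
\[
\sum_{y\in\Z^d}\mathcal M(y)^{2d}\lesssim\int_{\R^d}|D^2v_0|^{2d}\lesssim\ell^d .
\]
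Thus $\|\mathcal M\|_{2d;5P}\lesssim1$ and
$\max_{\Z^d}\mathcal M\lesssim\ell^{1/2}$.

\textbf{Step 2.} Let $V=v+\sum_k\phi_m^k\,\partial_{kk}v$. Since
$|\phi^k_m|\le m^2$ and $\ell\ge m^3$, we have
$|V-v|\lesssim m^2\ell^{1/2}\le\ell^2/m$. Taylor's formula gives
\begin{align*}
-Lv&=g-\sum_k\xi_k\,\partial_{kk}v+O(\mathcal M/b),\\
-L(\phi^k_m\,\partial_{kk}v)&=(\xi_k-m^{-2}\phi^k_m)\,\partial_{kk}v
+O(m^2\mathcal M/b).
\end{align*}
By \eqref{eq:X}, it follows that $|LV+g|\lesssim(X_m+1/m)\mathcal M$. Now use
$v\ge0$ on $\partial(5P)$, \eqref{eq:ABP} and H\"older's inequality:
\begin{align*}
\Gamma_{5P}(z,A)\le\Gamma_{5P}g(z)
&=V(z)-E^z_\omega V(Y_{\tau(5P)})+\Gamma_{5P}(LV+g)(z)\\
&\le v(z)+C\ell^2\big(\|X_m\|_{2d;5P}+1/m\big).
\end{align*}
Together with \eqref{eq:vz}, this proves the lemma.
\end{proof}

\subsection{A covering argument}

Fix $\Lambda>1$ so large that
$4C_1\Lambda^{-5/8}\le(2^d\Lambda)^{-0.62}$. Set $\vartheta=\Lambda^{-5/8}$, and
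define the set of \emph{defects} $\mathcal D_m=\{y:X_m(y)>\vartheta\}$.

\begin{lemma}\label{lem:cover}
Let $m\ge1/\vartheta$ be dyadic, and let $Q$ be a dyadic cube with
$m^3\le\ell(Q)\le R$. For $A\subset Q$ and $x$ admissible for $Q$,
\[
G_R(x,A)\le C\,G_R(x,Q)
\Big(\frac{m^{3d}|A|+|\mathcal D_m\cap5Q|}{|Q|}\Big)^{0.62}.
\]
\end{lemma}

\begin{proof}
In this proof a cube means a dyadic subcube of $Q$ of side at least $m^3$. Call a
cube $P$ \emph{bad} if $|\mathcal D_m\cap5P|>\vartheta^{2d}|5P|$. If $P$ is not
bad, then $\|X_m\|_{2d;5P}\le2\vartheta$. Let $S_0$ be the union of all bad cubes
and of all cubes of side $m^3$ that meet $A$. Vitali's covering lemma gives
\[
|S_0|\le m^{3d}|A|+C|\mathcal D_m\cap5Q| .
\]
We may assume that $S_0$ is nonempty.

Suppose that $S_k\supset S_0$ is a union of cubes with $|S_k|\le|Q|/\Lambda$.
Consider the maximal cubes in which $S_k$ has density greater than $1/\Lambda$.
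They cover $S_k$, and none of them is $Q$. Let $S_{k+1}$ be the union of their
dyadic parents. Then
\[
S_k\subsetneq S_{k+1},\qquad|S_{k+1}|\le2^d\Lambda|S_k| .
\]
Write $S_{k+1}$ as the disjoint union of the maximal ones among these parents. In
such a cube $P$ the density of $S_k$ is at most $1/\Lambda$. So $P$ is not
contained in $S_0$, and hence is not bad. Apply Lemma~\ref{lem:local} to
$S_k\cap P$ and sum over $P$:
\[
G_R(x,S_k)\le4C_1\Lambda^{-5/8}G_R(x,S_{k+1})
\le(2^d\Lambda)^{-0.62}G_R(x,S_{k+1}).
\]
Stop at the first $k\ge0$ with $|S_k|>|Q|/\Lambda$. Then
$(2^d\Lambda)^k|S_0|>|Q|/\Lambda$, and so
\[
G_R(x,A)\le G_R(x,S_0)\le(\Lambda|S_0|/|Q|)^{0.62}\,G_R(x,Q).\qedhere
\]
\end{proof}

\subsection{Counting defects: Proof of Proposition~\ref{prop:occ}}

\begin{proof}
Let $\pi_m=\PP(0\in\mathcal D_m)$. By \eqref{eq:X} and
Theorem~\ref{thm:input}(d), $X_m=\OO(1/m)$. Hence $\pi_m\le Cm^{-100d}$.

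Split $\Z^d$ into the $N=(2m^2)^d$ residue classes modulo $2m^2$. Within a class
the variables $X_m(y)$ are independent. H\"older's inequality over the classes
gives
\[
\E\exp\big(|\mathcal D_m\cap5Q|/N\big)\le\exp\big((e-1)\pi_m|5Q|/N\big).
\]
So with probability at least $1-e^{-n_Q}$,
\begin{equation}\label{eq:defects}
|\mathcal D_m\cap5Q|\le2\pi_m|5Q|+(2m^2)^dn_Q .
\end{equation}
Let $\mathcal G$ be the event that \eqref{eq:defects} holds for all dyadic cubes
$Q$ and all dyadic $m$ with $2\le m\le\ell(Q)\le R$. There are at most
$CR^{d+1}(1+j)^d$ such pairs with $jR\le\dist(0,Q)<(j+1)R$, and for them
$n_Q\ge n+j$. Hence $\PP(\mathcal G^c)\le CR^{d+1}e^{-n}$.

Now let $\omega\in\mathcal G$ and $\zeta=(|A|+n_Q)/|Q|\ge1/|Q|$. We may assume that
$\zeta$ is smaller than a fixed constant, since otherwise there is nothing to
prove. Choose a dyadic $m$ with
\[
m\le\zeta^{-1/(100d)}<2m .
\]
Then $m\ge1/\vartheta$, $m^3\le\ell(Q)$ and $\pi_m\lesssim\zeta$. By
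\eqref{eq:defects},
\[
\frac{m^{3d}|A|+|\mathcal D_m\cap5Q|}{|Q|}\lesssim m^{3d}\zeta\le\zeta^{0.97}.
\]
Since $0.97\times0.62>3/5$, Lemma~\ref{lem:cover} completes the proof.
\end{proof}

\section{Concentration of the homogenization error}\label{sec:conc}

We use the following form of Marton's transportation inequality \cite{Mar96}. A
proof is recalled in Appendix~\ref{app:marton}.

\begin{lemma}\label{lem:marton}
Let $\mathcal B$ be an event with $\PP(\mathcal B)\ge e^{-t}$. There is a coupling
of $\omega$, with law $\PP$, and $\omega'$, with law
$\PP(\cdot\mid\mathcal B)$, with the following property. Let
$S=\{y:\omega(y)\ne\omega'(y)\}$. If the variables $\beta_y\ge0$ are all functions
of $\omega$, or are all functions of $\omega'$, then
\[
E\sum_{y\in S}\beta_y\le\Big(2t\,E\sum_{y\in\Z^d}\beta_y^2\Big)^{1/2}.
\]
\end{lemma}

\subsection{The maximum of $W$}

\begin{proposition}\label{prop:conc}
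Let $W$ be as in \eqref{eq:W}. For every $t\ge1$,
\[
\PP\Big(\max_{\bar B_R}|W|>CR^2\varepsilon_d(R,t)\Big)\le e^{-t}.
\]
\end{proposition}

\begin{proof}
Let $n=\lceil t+C_0\log R\rceil$, with $C_0$ so large that the event $\mathcal G$
of Proposition~\ref{prop:occ} satisfies $\PP(\mathcal G^c)\le e^{-t}$. If $n>R^d$
then $\varepsilon_d(R,t)\gtrsim1$, and the bound $|W|\le R^2$ suffices. So assume
$n\le R^d$. Let $r_0\le R$ be the least dyadic number with $r_0^d\ge n$.

We define a random variable $Z$, a point $x$ and a deterministic partition
$\mathcal P$ of $\Z^d$ as follows.
\begin{itemize}
\item If $d\le3$, let $Z=\max_{\bar B_R}|W|$, and let $x=x(\omega)$ be the first
maximizer in a fixed order. Let $\mathcal P$ consist of the dyadic cubes of side
$R$.
\item If $d\ge4$, fix $x\in\bar B_R$ and let $Z=|W(x)|$. Start from the dyadic
cubes of side $R$, and keep subdividing every cube $Q$ with $x\in3Q$ and
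$\ell(Q)>r_0$. The resulting partition $\mathcal P$ has at most $6^d$ cubes of each
side less than $R$, and these lie within distance $CR$ of the origin.
\end{itemize}
In both cases $\E Z\lesssim\mu(R)$, by Proposition~\ref{prop:W}. Let
$K(y)=K_\omega(y)=G_R(x,y)$ and $K(A)=\sum_AK$.

\textbf{Step 1.} We claim that on $\mathcal G$, for $Q\in\mathcal P$, $A\subset Q$
and $F\ge0$,
\begin{equation}\label{eq:K}
K(A)\le\gamma_Q\Big(\frac{|A|+n}{|Q|}\Big)^{3/5},\qquad
\sum_QKF\le\gamma_Q\|F\|_{d;Q},
\end{equation}
where $\gamma_Q=C\ell(Q)^2e^{-c\dist(0,Q)/R}$.

It is enough to prove $K(Q)\lesssim\ell(Q)^2e^{-c\dist(0,Q)/R}$. Indeed, the second
bound then follows from Lemma~\ref{lem:exc}. If $x$ is admissible for $Q$, the
first follows from Proposition~\ref{prop:occ}, after decreasing $c$ to absorb
$n_Q/n$. If $x$ is not admissible, then $|Q|=r_0^d\le2^dn$ and the first bound is
trivial.

For $\ell(Q)=R$ the bound on $K(Q)$ follows from \eqref{eq:exp}. It remains to
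treat $d\ge4$. For a dyadic cube $Q$ within distance $CR$ of the origin, with
$r_0\le\ell(Q)\le R$, let
\[
\chi(Q)=\ell(Q)^{-2}\sup_zG_R(z,Q).
\]
Fix a large dyadic number $J$. If $J\ell(Q)>R$, then $\chi(Q)\le J^2$. Otherwise
let $Q^*$ be the dyadic ancestor of $Q$ of side $J\ell(Q)$. The walk leaves $3Q^*$
in expected time $O(J^2\ell(Q)^2)$, and it is then at a point admissible for
$Q^*$. Apply Proposition~\ref{prop:occ} to $Q\subset Q^*$, noting that
$n_{Q^*}\lesssim|Q|$. We get
\[
\chi(Q)\le CJ^2+CJ^{2-3d/5}\chi(Q^*).
\]
Since $3d/5>2$, we can choose $J$ so that the last coefficient is at most $1/2$.
Iteration gives $\chi(Q)\le C$, which proves \eqref{eq:K}.

\textbf{Step 2.} Let $\lambda>0$ and
$\mathcal B=\mathcal G\cap\{Z>\E Z+\lambda\}$. Suppose that
$\PP(\mathcal B)\ge e^{-t}$, and couple $\omega,\omega'$ as in
Lemma~\ref{lem:marton}. Put
\[
K=K_{\omega'},\qquad\Theta(y)=2+|\nabla^2W_\omega(y)| .
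\]
The kernel $K$ depends only on $\omega'$, and it satisfies \eqref{eq:K} because
$\omega'\in\mathcal G$. The field $\Theta$ depends only on $\omega$, and
$\Theta=\OO(1)$ because $\omega$ has law $\PP$. Evaluating \eqref{eq:two-env} at
the point $x(\omega')$ gives
\begin{equation}\label{eq:lambda}
\lambda\le E[Z(\omega')-Z(\omega)]\le E\sum_{y\in S}K(y)\Theta(y).
\end{equation}

For $Q\in\mathcal P$, let $T_Q$ be the set of the $n$ sites of $Q$ where $K$ is
largest, with ties broken in a fixed order. By H\"older's inequality and
\eqref{eq:K},
\begin{equation}\label{eq:top}
E\sum_{T_Q}K\Theta\le E\Big[K(T_Q)^{9/10}\Big(\sum_QK\Theta^{10}\Big)^{1/10}\Big]
\lesssim\gamma_Q\Big(\frac n{|Q|}\Big)^{27/50}.
\end{equation}
Define $k=|Q|K/\gamma_Q$ on $Q\setminus T_Q$, and $k=0$ on $T_Q$. For $j>n$,
\eqref{eq:K} shows that the $j$-th largest value of $K$ in $Q$ is at most
$j^{-1}\gamma_Q(2j/|Q|)^{3/5}$. Therefore
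\[
\sum_Qk^{12/5}\lesssim\sum_{j=1}^{|Q|}(|Q|/j)^{24/25}\lesssim|Q| .
\]
On $Q\setminus T_Q$, Young's inequality gives
\[
K\Theta\le\frac{\gamma_Q}{|Q|}\,k^{6/5}+\frac{\gamma_Q}{|Q|}\,\Theta^6 .
\]
The first term is a function of $\omega'$ and the second is a function of
$\omega$. We apply Lemma~\ref{lem:marton} to each of them, over all of $\Z^d$.
With \eqref{eq:lambda} and \eqref{eq:top}, this gives $\lambda\le\lambda_0$, where
\[
\lambda_0=C\Big(t\sum_{Q\in\mathcal P}\frac{\gamma_Q^2}{|Q|}\Big)^{1/2}
+C\sum_{Q\in\mathcal P}\gamma_Q\Big(\frac n{|Q|}\Big)^{27/50}.
\]
So for $\lambda=2\lambda_0$ we must have $\PP(\mathcal B)<e^{-t}$. That is,
\begin{equation}\label{eq:tail}
\PP(Z>\E Z+2\lambda_0)\le2e^{-t}.
\end{equation}

\textbf{Step 3.} Let $d\le3$. Since $27/50>1/2$, $t\le R^d$ and
$n\lesssim t+\log R$,
\[
\lambda_0\lesssim t^{1/2}R^{2-d/2}+R^2(n/R^d)^{27/50}\lesssim t^{1/2}R^{2-d/2}.
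\]
The proposition follows from \eqref{eq:tail} with $t+1$ in place of $t$.

Let $d\ge4$. Since $27d/50>2$, summing over dyadic $\ell\in[r_0,R]$ gives
\[
\lambda_0\lesssim\Big(t\sum_\ell\ell^{4-d}\Big)^{1/2}
+\sum_\ell\ell^2(r_0/\ell)^{27d/50}
\lesssim\begin{cases}(t\log R)^{1/2}+n^{1/2},&d=4,\\ n^{2/d},&d\ge5.\end{cases}
\]
For $d\ge5$ we used $t\le r_0^d$. Thus
$\E Z+2\lambda_0\lesssim R^2\varepsilon_d(R,t)$. Apply \eqref{eq:tail} with
$t+\log(2|\bar B_R|)$ in place of $t$, which changes $\varepsilon_d(R,t)$ by a
bounded factor. A union bound over $x\in\bar B_R$ finishes the proof.
\end{proof}

\subsection{The Dirichlet problem: Proof of Theorem~\ref{thm:upper}}
\label{sec:proof-upper}

\begin{proof}
Write $\Psi_R(x)=\Psi(x/R,\theta_x\omega)$. By \eqref{eq:hetero}, \eqref{eq:eff}
and Taylor's formula, the rescaled error $\tilde w=R^2(\bar u(\cdot/R)-u)$
satisfies
\begin{equation}\label{eq:error}
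-L\tilde w=\Psi_R+O(MR^{-2})\quad\text{in }D .
\end{equation}
We have $\Psi_R=\sum_{i=0}^dh_i\xi_i$, where
\[
\xi_0=\tfrac12(\psi(\theta_\cdot\omega)-\bar\psi),\quad h_0=2f(\cdot/R),\qquad
\xi_k=\tfrac12(a_k-\bar a_k),\quad h_k=-(\partial_{kk}\bar u)(\cdot/R).
\]
Each $\xi_i$ is a centered source. Let $\hat R\in[R,2R)$ be dyadic. Then
$\|h_i(\hat R\,\cdot)\|_{C^{2,\alpha}}\lesssim M$. So
$\hat W:=G_{\hat R}\Psi_R$ is $CM$ times a sum of $d+1$ functions of the form
\eqref{eq:W}.

In $D$ we have $-L(\tilde w-\hat W)=\hat R^{-2}\hat W+O(MR^{-2})$, and
$\tilde w=0$ on $\partial D$. The maximum principle and \eqref{eq:exit} give
\[
\max_D|\tilde w|\lesssim\max_{\bar B_{\hat R}}|\hat W|+M .
\]
Apply Proposition~\ref{prop:conc} to each of the $d+1$ terms, with
$t+\log(d+1)$ in place of $t$. This proves the first assertion. The second follows
because $\varepsilon_d(R,t)\lesssim t^{1/\nu_d}\varepsilon_d(R)$.
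\end{proof}

\section{Lower bounds}\label{sec:lower}

In this section $R$ is large, and constants may also depend on
$\PP,\psi,f,\bar u$.

Since $E_\Q\Psi(z_0,\cdot)=0$ and $\Q$ is equivalent to $\PP$, the variable
$\Psi(z_0,\cdot)$ is positive with positive probability. Also $\Psi$ is Lipschitz
in $z$, uniformly in $\omega$. So there are $\rho,b_0>0$ with
$\B_{2\rho}(z_0)\subset\B_1$, and a set $I$ of values of $\omega(0)$, such that
\[
\pi_I:=\PP(\omega(0)\in I)>0,\qquad
\Psi(z,\omega)\ge b_0\ \text{ if }z\in\B_{2\rho}(z_0)\text{ and }\omega(0)\in I .
\]
Let $x_0$ be a lattice point nearest to $Rz_0$, and put
\[
D=B_{\rho R}(x_0),\qquad w=\Gamma_D\Psi_R .
\]
Then $\bar D\subset B_{R-1}$. By \eqref{eq:error} and the maximum principle, every
$u$ as in Theorem~\ref{thm:lower} satisfies
\begin{equation}\label{eq:reduce}
\max_D|w|\le2R^2\max_{B_{R-1}}|u-\bar u(\cdot/R)|+C .
\end{equation}
Since $R^2\varepsilon_d(R)\to\infty$, it suffices to bound $\max_D|w|$ from below.

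\subsection{The effect of one block}

In this subsection $d\le4$.

\begin{lemma}\label{lem:compare}
Let $Q$ be a dyadic cube with $7Q\subset D$. If $\omega=\omega'$ outside $Q$, then
$\Gamma_D'(x,Q)\asymp\Gamma_D(x,Q)$ for all $x\in D$. The constants depend only on
$d$ and $\kappa$.
\end{lemma}

\begin{proof}
Let $\ell=\ell(Q)$, and let $\mathsf e(z)$ be the probability that the walk from
$z$ leaves $D$ before it hits $Q$. This function does not depend on the
environment in $Q$, and $L\mathsf e=0$ in $D\setminus Q$. Let $\mathsf e_-$ and
$\mathsf e_+$ be its minimum and maximum on $\partial(5Q)$. Since $d\ge2$, a
Harnack chain in $7Q\setminus Q$ gives $0<\mathsf e_+\lesssim\mathsf e_-$.

Start the walk in $Q$, and cut the path at the exit from $5Q$ and at the next
return to $Q$. By \eqref{eq:exit} and \eqref{eq:occ-lower}, $v=\Gamma_D(\cdot,Q)$
satisfies
\[
\max_Qv\le C\ell^2+(1-\mathsf e_-)\max_Qv,\qquad
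\min_Qv\ge c\ell^2+(1-\mathsf e_+)\min_Qv .
\]
So $v\asymp\ell^2/\mathsf e_-$ on $Q$. By the strong Markov property,
$v(x)\asymp(1-\mathsf e(x))\ell^2/\mathsf e_-$ for all $x\in D$. The right side is
the same for $\omega$ and $\omega'$.
\end{proof}

For a cube $Q$, let $\omega^Q$ be obtained from $\omega$ by resampling the sites of
$Q$ independently from the law of $\omega(0)$ conditioned on $I$. Write
$\Delta_QZ=Z(\omega^Q)-Z(\omega)$ and $Z_r(y)=\max_{B_r(y)}w$.

\begin{lemma}\label{lem:block}
There are a dyadic number $\ell$ and constants $r_*,c,C$, independent of $R$, with
the following property. Let $r=\rho R/100$ if $d\le3$, and let
$r_*\le r\le\rho R/100$ if $d=4$. Let $y_1\in B_{\rho R/8}(x_0)$, and let
$Q\subset B_{3r}(y_1)\setminus B_{2r}(y_1)$ be a dyadic cube of side $\ell$. Then
\[
\E\Delta_QZ_r(y_1)\ge c\,\ell^dr^{2-d},\qquad
\|\Delta_QZ_r(y_1)\|_2\le C\ell^dr^{2-d}.
\]
If $d=4$, $B_r(y_2)\subset D$ and $|y_1-y_2|\ge10r$, then also
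$\|\Delta_QZ_r(y_2)\|_2\le C\ell^4|y_1-y_2|^{-2}$.
\end{lemma}

\begin{proof}
We will choose a dyadic $s$, then $\ell$, then $r_*$. The constants $c,C$ and those
in $\OO(\cdot)$ do not depend on these choices.

\textbf{Step 1.} Let $\hat W$, $h_i$, $\xi_i$ be as in
Section~\ref{sec:proof-upper}. Proposition~\ref{prop:W} and a union bound over a
cube containing $\bar D$ give $\max|\hat W|=\OO(R^{3/2})$ and
$\max|\nabla\hat W|=\OO(R^{1/2})$ there. In $D$ we have
$L(w-\hat W)=-\hat R^{-2}\hat W$, so $\max_{\bar D}|w-\hat W|=\OO(R^{3/2})$.
Theorem~\ref{thm:input}(c) with $\sigma=1$ then gives
\[
\nabla^2(w-\hat W)=\OO(R^{-1/2})\quad\text{in }B_{\rho R/2}(x_0).
\]
Fix $y_Q\in Q$ and put $\varphi=\sum_ih_i(y_Q)G_s\xi_i$, so that
$|\varphi|\le Cs^2$. Take $r_*$ large in terms of $s$ and $\ell$, so that
$s\le R$ and $\ell/R\le s^{-1/2}$. Then Proposition~\ref{prop:W} and
\eqref{eq:phi} give
\begin{equation}\label{eq:Xi}
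\Xi:=|\nabla^2(w-\varphi)|=\OO(s^{-1/2}),\qquad\nabla^2w=\OO(1)\qquad\text{on }Q .
\end{equation}

\textbf{Step 2.} Let $\omega'=\omega^Q$. The functions $w$ and $\varphi$ are still
computed in $\omega$. Since $\Psi_R'+L'w=0$ in $D\setminus Q$,
\[
w'-w=\Gamma_D'\big[\one_Q(\Psi_R'+L'w)\big].
\]
By Lemmas~\ref{lem:exc} and \ref{lem:compare},
\begin{equation}\label{eq:block-up}
|w'(x)-w(x)|\le C\,\Gamma_D(x,Q)\,\big\|1+|\nabla^2w|\big\|_{d;Q}.
\end{equation}

Let $\tilde\varphi=\varphi$ at those sites of $Q$ whose neighbors all lie in $Q$,
and $\tilde\varphi=0$ elsewhere. Then $L'\tilde\varphi$ is supported in $Q$, and
for $x\notin Q$,
\[
\Gamma_D'(L'\tilde\varphi)(x)=-\tilde\varphi(x)=0 .
\]
On $Q$, the function $L'(\varphi-\tilde\varphi)$ is bounded by $Cs^2$ and vanishes
outside a boundary layer of width two. Hence
$\|L'(\varphi-\tilde\varphi)\|_{d;Q}\le Cs^2\ell^{-1/d}$. Now write
\[
L'w=L'(w-\varphi)+L'(\varphi-\tilde\varphi)+L'\tilde\varphi,
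\]
and recall that $\Psi_R'\ge b_0$ on $Q$. The same two lemmas give, for
$x\in D\setminus Q$,
\begin{equation}\label{eq:block-low}
w'(x)-w(x)\ge c\,\Gamma_D(x,Q)
-C\,\Gamma_D(x,Q)\big(\|\Xi\|_{d;Q}+s^2\ell^{-1/d}\big).
\end{equation}

\textbf{Step 3.} For $y\in Q$ and $x\in B_r(y_1)$ we have $r\le|x-y|\le4r$ and
$B_{10r}(y)\subset D\subset B_{2\rho R}(y)$. By Theorem~\ref{thm:input}(b),
\[
c\,\tx_y^{-1}r^{2-d}\le\Gamma_D(x,y)\le C\tx_y\,r^{2-d}.
\]
For $d=2$ the upper bound uses $r\asymp R$. Summing over $y\in Q$,
\[
\E\min_{x\in B_r(y_1)}\Gamma_D(x,Q)\ge c\,\ell^dr^{2-d},\qquad
\max_{x\in B_r(y_1)}\Gamma_D(x,Q)=\OO(\ell^dr^{2-d}).
\]
The change in a maximum lies between the smallest and the largest pointwise
change. So \eqref{eq:block-low}, \eqref{eq:Xi} and the Cauchy--Schwarz inequality
give
\[
\E\Delta_QZ_r(y_1)\ge\ell^dr^{2-d}\big(c-Cs^{-1/2}-Cs^2\ell^{-1/d}\big).
\]
Choosing $s$ large and then $\ell$ large proves the first bound. The second
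follows from \eqref{eq:block-up}. So does the third, because
$\Gamma_D(x,y)\le C\tx_y|y_1-y_2|^{-2}$ for $x\in B_r(y_2)$, $y\in Q$ when $d=4$.
\end{proof}

\subsection{An anti-concentration inequality}

The next lemma needs no upper bound on the fluctuations of $Z$. This matters for
$d=4$, where $Z$ will be a difference of two maxima.

\begin{lemma}\label{lem:anti}
Let $Z$ be a bounded function of $\omega$, and let $Q_1,\dots,Q_N$ be disjoint
cubes of side $\ell$. Suppose that $\E\Delta_{Q_i}Z\ge\beta>0$ and
$\|\Delta_{Q_i}Z\|_2\le\Lambda_1\beta$ for all $i$, and that
$N\ge64\Lambda_1^4$. Then
\[
\E|Z|\ge\min\Big\{\frac1{32\Lambda_1^2},\frac{\pi_I^{\ell^d}}4\Big\}\,\beta\sqrt N .
\]
\end{lemma}

\begin{proof}
Let $\lambda=\beta\sqrt N$ and $\epsilon=\E|Z|/\lambda$. We may assume
$\epsilon<1/(32\Lambda_1^2)$. Let $\tilde Z$ be $Z$ truncated at $\pm\lambda$, and
write $\Delta_i=\Delta_{Q_i}$. Then
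\[
|\Delta_i\tilde Z-\Delta_iZ|\le|\Delta_iZ|
\big(\one_{|Z|>\lambda/2}+\one_{|\Delta_iZ|>\lambda/2}\big).
\]
By the Cauchy--Schwarz and Markov inequalities,
\[
\E\Delta_i\tilde Z\ge\beta\big(1-\Lambda_1\sqrt{2\epsilon}-2\Lambda_1^2N^{-1/2}\big)
\ge\beta/2 .
\]
Let $\mathcal E_i$ be the event that $\omega(y)\in I$ for all $y\in Q_i$. These
events are independent, each of probability $\pi=\pi_I^{\ell^d}$. Since
$\omega^{Q_i}$ has law $\PP(\cdot\mid\mathcal E_i)$, we have
$\cov(\tilde Z,\one_{\mathcal E_i})=\pi\,\E\Delta_i\tilde Z$. Bessel's inequality
gives
\[
\epsilon\lambda^2\ge\E\tilde Z^2\ge\frac1\pi\sum_{i=1}^N
\cov(\tilde Z,\one_{\mathcal E_i})^2\ge\frac{\pi\lambda^2}4 .\qedhere
\]
\end{proof}

\subsection{Optimality of the rates: Proof of Theorem~\ref{thm:lower}}

\begin{proof}
\textbf{Step 1: the tail, and $d\ge5$.} Suppose that $\omega(\cdot)\in I$
throughout a ball $B_r(y)\subset D$. Then $-Lw\ge b_0$ in this ball, and
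\eqref{eq:exit} gives $w(y)-\min_{\partial B_r(y)}w\ge b_0r^2$. Thus
\begin{equation}\label{eq:ball}
\max_D|w|\ge b_0r^2/2 .
\end{equation}
For $B_r(y)=D$ this event has probability $\pi_I^{|D|}\ge e^{-CR^d}$. With
\eqref{eq:reduce}, this proves the second inequality of the theorem in all
dimensions.

Now let $d\ge5$ and $r=c(\log R)^{1/d}$, with $c$ so small that
$\pi_I^{|B_r|}\ge R^{-1/2}$. The set $D$ contains at least $R$ disjoint lattice
translates of $B_r$. So \eqref{eq:ball} holds with probability at least
$1-e^{-\sqrt R}$, and $\E\max_D|w|\ge c(\log R)^{2/d}$.

\textbf{Step 2: $d=2,3$.} Let $r=\rho R/100$. The annulus
$B_{3r}(x_0)\setminus B_{2r}(x_0)$ contains $N\ge c(r/\ell)^d$ disjoint dyadic
cubes of side $\ell$. Recall that $\ell$ is a constant. Lemmas~\ref{lem:block} and
\ref{lem:anti} give
\[
\E\max_D|w|\ge\E|Z_r(x_0)|\ge c\,r^{2-d}r^{d/2}\ge cR^{2-d/2}.
\]

\textbf{Step 3: $d=4$.} Fix an integer $J\ge10$ so large that $CJ^{-2}\le c/2$,
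with $c,C$ from Lemma~\ref{lem:block}. Let $r,y_1,y_2$ be as in that lemma, with
$|y_1-y_2|\ge Jr$, and let $Z=Z_r(y_1)-Z_r(y_2)$. For each dyadic cube $Q$ of side
$\ell$ in $B_{3r}(y_1)\setminus B_{2r}(y_1)$,
\[
\E\Delta_QZ\ge\tfrac c2\,\ell^4r^{-2},\qquad\|\Delta_QZ\|_2\le2C\ell^4r^{-2}.
\]
There are at least $c(r/\ell)^4$ such cubes. After increasing $r_*$ to a large
integer, Lemma~\ref{lem:anti} gives
\begin{equation}\label{eq:gap}
\E|Z_r(y_1)-Z_r(y_2)|\ge c_1>0,
\end{equation}
where $c_1$ does not depend on $r$ or $R$.

Let $r_k=(2J)^kr_*$, and let $k_*$ be the largest $k$ with $r_k\le\rho R/100$. Then
$k_*\ge c\log R$. For $0\le k\le k_*$ put
\[
\mathsf m_k=\min\big\{\E Z_{r_k}(y):y\in\Z^4,\ B_{r_k}(y)\subset
B_{r_{k_*}}(x_0)\big\}.
\]
The ball $B_{r_{k+1}}(y)$ contains the two balls $B_{r_k}(y\pm Jr_ke_1)$. From
\[
\max\{b,b'\}=\tfrac12(b+b')+\tfrac12|b-b'|
\]
and \eqref{eq:gap} we get $\mathsf m_{k+1}\ge\mathsf m_k+c_1/2$. Therefore
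\[
2\,\E\max_D|w|\ge\mathsf m_{k_*}-\mathsf m_0\ge c\log R .
\]
In every dimension, the first inequality of the theorem now follows from
\eqref{eq:reduce}.
\end{proof}

\appendix
\section{Appendix}

\subsection{Deterministic estimates}\label{app:det}

The following hold in every environment satisfying (A2). Since $|Y_t-x|^2-t$ is a
martingale,
\begin{equation}\label{eq:exit}
r^2\le E^x_\omega\tau(B_r(x))\le(r+1)^2 .
\end{equation}
The functions $v(y)=e^{\pm(y-x)\cdot e_i/r}$ satisfy $Lv\le\frac34r^{-2}v$ for
$r\ge1$. Hence $G_rv(x)\le4r^2$, and so
\begin{equation}\label{eq:exp}
\sum_yG_r(x,y)\,e^{|x-y|/(\sqrt d\,r)}\le Cr^2 .
\end{equation}

We use three results of Kuo and Trudinger \cite{KT90}. The ABP inequality states
that for a cube $Q$ of side $\ell$,
\begin{equation}\label{eq:ABP}
\max_Q|\Gamma_QF|\le C\ell^2\|F\|_{d;Q}.
\end{equation}
The Harnack inequality states that $\max_{B_r}v\le C\min_{B_r}v$ if $Lv=0$ in
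$B_{2r}$ and $v\ge0$ on $\bar B_{2r}$. The H\"older estimate states that, for some
$\gamma=\gamma(d,\kappa)\in(0,1)$,
\begin{equation}\label{eq:holder}
r^\gamma[v]_{\gamma;B_r}\le C\Big(\max_{\bar B_{2r}}|v|+r^2\max_{B_{2r}}|Lv|\Big).
\end{equation}

Finally, if $Q$ is a cube of side $\ell$ and $z\in3Q$, then
\begin{equation}\label{eq:occ-lower}
E^z_\omega\int_0^{\tau(5Q)}e^{-t/\ell^2}\one_Q(Y_t)\dd t\ge c\ell^2 .
\end{equation}
For bounded $\ell$ this follows from (A2). For large $\ell$, let
$v(z,t)=P^z_\omega(Y_t\in Q,\ t<\tau(5Q))$, which solves $\partial_tv=Lv$ in $5Q$.
By Doob's inequality, $v\ge1/2$ at a central site of $Q$ for $t\le c\ell^2$. The
parabolic Harnack inequality \cite{DG22} (see also \cite[Appendix]{GT23}) states
that a nonnegative solution in $B_{2r}\times(0,4r^2)$ satisfies
\[
\sup_{B_r\times(r^2,2r^2)}v\le C\inf_{B_r\times(3r^2,4r^2)}v .
\]
A bounded number of applications, with $r$ a small multiple of $\ell$, gives
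$v\ge c$ on $3Q\times[\ell^2,2\ell^2]$. This proves \eqref{eq:occ-lower}.

\subsection{Proof of Lemma~\ref{lem:marton}}\label{app:marton}

Enumerate the sites as $1,2,\dots$, and let $\mathsf P$ be the law of one site. Let
$f_i=f_i(\cdot\mid\omega'_{<i})$ be the conditional density of the $i$-th
coordinate under $\PP(\cdot\mid\mathcal B)$, with respect to $\mathsf P$. Given the
earlier pairs, draw $(\omega_i,\omega_i')$ from the maximal coupling of $\mathsf P$
and $f_i\mathsf P$. Then $\omega$ and $\omega'$ have the required laws.

Given the first $i$ pairs, the law of $\omega_{>i}$ is the product law, and the law
of $\omega'_{>i}$ depends only on $\omega'_{\le i}$. Therefore
\[
P(i\in S\mid\omega,\omega'_{<i})=(1-f_i(\omega_i))_+,\qquad
P(i\in S\mid\omega',\omega_{<i})=(1-1/f_i(\omega_i'))_+ .
\]
For $b\ge0$ we have $b\log b-b+1\ge(b-1)^2/(2\max\{b,1\})$. So each of these two
random variables has second moment at most $2E\int f_i\log f_i\dd\mathsf P$. By the
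chain rule for relative entropy,
\[
\sum_iE\int f_i\log f_i\dd\mathsf P\le\log\frac1{\PP(\mathcal B)}\le t .
\]
The lemma follows by conditioning and the Cauchy--Schwarz inequality. \qed

\subsection{Verification of \eqref{eq:sums}}\label{app:sums}

All bounds except the one for $g_1*g_1$ follow by summing over dyadic annuli. For
$d\ge3$ we use $|z|+|y-z|\ge|y|$ and
\[
\sum_z\langle z\rangle^{1-d}\langle y-z\rangle^{1-d}\lesssim\langle y\rangle^{2-d},
\]
which give $g_1*g_1\lesssim g_0$. For $d=2$ we have
$\sum_yg_1(y)^{4/3}\lesssim r^{2/3}$. Young's convolution inequality then gives
$\|g_1*g_1\|_{\ell^2}\le\|g_1\|_{\ell^{4/3}}^2\lesssim r$.

\end{document}
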